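\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmInt}{Main Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\mP}{\mathfrak{P}}
\newcommand{\mG}{\mathfrak{G}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
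\newcommand{\TY}{\mathbf{T}_Y}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Coh}{\mathbf{Coh}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Twisted cubics: all semistable objects and all walls]{Twisted cubics on a cubic fourfold:\\ all semistable objects and all walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lahoz, Lehn, Macr\`i and Stellari related the symplectic eightfold $Z$ of a cubic fourfold, and its blow-up $Z'$, to components of several moduli spaces. We determine these moduli spaces in full.

On every smooth cubic fourfold, the rank three Chern character attached to twisted cubics has exactly one wall in tilt-stability. Inside this wall, tilt-semistability coincides with Bridgeland semistability in the Kuznetsov component.

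If the cubic contains no plane, each of the three Gieseker moduli spaces involved has exactly two irreducible components, one of which is $Z'$. In rank six this upgrades a birational map to an isomorphism, and $Z$ is the whole moduli space of tilt-stable objects with the opposite Chern character at large volume.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $Y\subset\PP^5$ be a smooth cubic fourfold with hyperplane class $H$. When $Y$ contains no plane, Lehn, Lehn, Sorger and van Straten \cite{LLSvS} proved that the variety of generalized twisted cubics on $Y$ is a $\PP^2$-bundle over a smooth projective eightfold $Z'(Y)$. In turn, $Z'(Y)$ is the blow-up of an irreducible holomorphic symplectic eightfold $Z(Y)$ along a copy of $Y$. We call $D$ the exceptional divisor.

Lahoz, Lehn, Macr\`i and Stellari \cite{LLMS} interpreted these varieties by means of the Chern characters
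\begin{gather*}
\bv_1=\left(0,0,H^2,0,-\tfrac14H^4\right),\qquad
\bv_2=\left(3,0,-H^2,0,\tfrac14H^4\right),\\
\bv_3=\left(6,-3H,-\tfrac12H^2,\tfrac12H^3,\tfrac18H^4\right).
\end{gather*}
Write $\mM(\bv)$ for the moduli space of Gieseker semistable sheaves with Chern character $\bv$. They showed that $Z'(Y)$ is an irreducible component of $\mM(\bv_1)$ and of $\mM(\bv_2)$ (see also \cite{SS}), and that $Z(Y)$ is birational to a component of $\mM(\bv_3)$. For \emph{very general} $Y$, they proved that the first wall for $\bv_2$ in tilt-stability is
\[
W_0:\quad \alpha^2+\left(\beta+\tfrac56\right)^2=\tfrac1{36},
\]
that $Z(Y)$ is a connected component of the moduli space just inside $W_0$, and that $Z(Y)$ is a moduli space of Bridgeland stable objects in the Kuznetsov component
\[
\TY=\langle\O_Y,\O_Y(1),\O_Y(2)\rangle^\perp\subset\Db(Y).
\]
Li, Pertusi and Zhao \cite{LPZ} extended the last statement to all cubics without planes, for the stability condition $\sigma$ of \cite{BLMS}. Their wall-crossing takes place on a noncommutative $\PP^3$. To our knowledge, tilt-stability for $\bv_2$ on $Y$ itself has been treated only for very general $Y$, and the full list of components of the Gieseker and tilt moduli spaces was not known for any $Y$.

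The purpose of this paper is to remove the hypothesis on $Y$ and to describe the whole moduli spaces.

\begin{thmInt}
Let $Y$ be a smooth cubic fourfold.
\begin{enumerate}[{\rm(1)}]
\item The semicircle $W_0$ is the only wall for $\bv_2$ in the region $\beta<0$. At every point inside $W_0$, the tilt-semistable objects with Chern character $\bv_2$ are exactly the $\sigma$-semistable objects of $\TY$ with Chern character $\bv_2$, up to an even shift.
\end{enumerate}
Assume now that $Y$ contains no plane.
\begin{enumerate}[{\rm(1)}]
\setcounter{enumi}{1}
\item The moduli space of tilt-semistable objects with Chern character $\bv_2$ is $Z(Y)$ inside $W_0$ and $\mM(\bv_2)$ outside $W_0$. The scheme $\mM(\bv_2)$ is reduced and has exactly two irreducible components: $Z'(Y)$ and the $\PP^9$-bundle $\mP$ of lines in $\Omega^2_{\PP^5}|_Y$. They meet along $D$. The wall-crossing is a morphism $\mM(\bv_2)\to Z(Y)$, which restricts to the blow-down on $Z'(Y)$ and to the projection onto $Y$ on $\mP$.
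\item The scheme $\mM(\bv_1)$ is isomorphic to the reduced subscheme $Z'(Y)\cup\mG$ of $\mM(\bv_2)$, where $\mG\subset\mP$ is the $\mathrm{Gr}(2,5)$-bundle of decomposable forms.
\item
\begin{enumerate}[{\rm(4a)}]
\item For $\alpha>0$ and $-\frac12<\beta\leq0$, the moduli space of tilt-semistable objects with Chern character $-\bv_3$ is isomorphic to $Z(Y)$.
\item The space $\mM(\bv_3)$ has exactly two irreducible components, of dimensions $8$ and $14$. The first, with its reduced structure, is isomorphic to $Z'(Y)$ and meets the second along $D$. The locus of locally free sheaves is isomorphic to $Z(Y)\setminus Y$ and consists of slope-stable aCM bundles.
\end{enumerate}
\end{enumerate}
\end{thmInt}

Part~(1) rests on a classification of the tilt-semistable objects (Theorem~\ref{thm:class}). It applies also when $Y$ contains planes, whose ideal sheaves then account for all strictly semistable objects. The only objects inside $W_0$ that are not sheaves are the projections of points to $\TY$, which Ouchi \cite{Ou} used to embed a very general cubic containing a plane in a Bridgeland moduli space.

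Two difficulties have to be overcome. On a special cubic $H^2\ch_2$ takes more values than on a very general one, so there are more numerical walls. We exclude them by a strengthening of the Bogomolov inequality (Proposition~\ref{prop:theta}), proved with Li's method of minimal discriminants \cite{Li1,Li2} and Feyzbakhsh's restriction argument \cite{Fe}; see \cite{Ko} for related inequalities on hypersurfaces. Moreover, on a fourfold tilt-stability leaves two adjacent cohomology groups uncontrolled, so Riemann--Roch does not force a semistable object into $\TY$. We deal with this by restricting to a cubic threefold, using the Grauert--M\"ulich method. A model for our classification is \cite{BBF}, where a rank three moduli space on a cubic threefold is determined.

Parts~(2) and~(3) follow from a description of $\mM(\bv_2)$ as a relative Grassmannian over $Z(Y)$. The sheaves parametrized by $\mG$ were found in \cite[Remark~1.3 and Section~2.4]{LLMS}, where they serve to show that a second component exists.

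For Part~(4) we classify the slope-semistable reflexive sheaves with the invariants of $\bv_3$ up to degree two. We do not determine whether $\mM(\bv_3)$ is reduced along its $14$-dimensional component.

\subsection*{Plan of the paper}
Section~\ref{sec:tilt} contains the inequalities and the restriction results. The objects with Chern character $\bv_2$ are classified in Section~\ref{sec:three}, and Part~(1) is completed in Section~\ref{sec:bridgeland}. Parts~(2) and~(3) are proved in Section~\ref{sec:gieseker}, and Part~(4) in Section~\ref{sec:six}.

\subsection*{Notation}
The ground field is $\CC$, and \cite{HL} is our reference for semistable sheaves. We set $V=H^0(\O_Y(1))$ and, for $y\in\PP^5$, we let $V_y\subset V$ be the space of forms vanishing at $y$. The projection from $Y\times B$ to $B$ is called $p$. Recall that the Serre functor of $\TY$ is $[2]$ and that $\RHom(E,\O_Y(-k))=0$ for $E\in\TY$ and $k=1,2,3$. We often use that a saturated subsheaf with $c_1=0$ of a trivial bundle is a trivial direct summand.

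\section{Tilt-stability on cubic threefolds and fourfolds}\label{sec:tilt}

In this section $X$ is a smooth cubic hypersurface of dimension $n\in\{3,4\}$. We bound the second Chern character of semistable objects and study restrictions to hyperplane sections.

\subsection{Walls}

The \emph{class} of $E\in\Db(X)$ is the triple
\[
(r,c,d)=\tfrac13\left(H^n\ch_0(E),\,H^{n-1}\ch_1(E),\,H^{n-2}\ch_2(E)\right).
\]
Here $r,c\in\ZZ$ and $d\in\frac c2+\frac13\ZZ$. We set
\[
\mu=\frac cr,\qquad \Delta=c^2-2rd\in\tfrac13\ZZ,\qquad m=r+c,\qquad e=d+c+\frac r2,
\]
so that $E(1)$ has class $(r,m,e)$. For $u=(r,c,d)$ we put $u^\dagger=(r,-m,e)$. If a reflexive sheaf $G$ has class $u$, then $G^\dagger:=G^\vee(-1)$ has class $u^\dagger$.

For $r\neq0$ let $\Pi=(c/r,d/r)$, a point of the $(x,w)$-plane. A torsion-free sheaf $E$ is \emph{$2$-Gieseker (semi)stable} if $\Pi(A)<(\leq)\,\Pi(E)$ lexicographically for all nonzero subsheaves $A$ of smaller rank.

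Tilt-stability \cite{BMT} is defined on the tilted heart $\Coh^\beta(X)$ by the slope
\[
\nu_{\alpha,\beta}=\frac{d-\beta c+\frac12(\beta^2-\alpha^2)r}{c-\beta r},\qquad\alpha>0.
\]
In particular $\nu_{\alpha,-1}=(e-\alpha^2r/2)/m$. Unless stated otherwise, our semistable objects have $c-\beta r>0$. We use the following standard facts; see \cite[Sections~2--3 and Appendix~B]{BMS}, \cite[Section~4]{BBF} and \cite{Fe}, and \cite[Section~5.1]{LLMS} for dimension four.

\begin{enumerate}[(T1)]
\item Semistable objects have $\Delta\geq0$. The object $\O_X(k)$ is stable for $\beta<k$, and $\O_X(k)[1]$ is stable for $\beta>k$.
\item An object with $r>0$ is (semi)stable for $\alpha\gg0$ if and only if it is a $2$-Gieseker (semi)stable sheaf. If $E$ has $r<0$ and is semistable for $\alpha\gg0$, then $\cH^{-1}(E)$ is reflexive and slope-semistable, and $\cH^0(E)$ is supported in codimension at least two. If $G$ is reflexive and slope-stable, then $G[1]$ is stable for $\beta>\mu(G)$ and $\alpha\gg0$.
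\item Let $u$ be a class with $r\neq0$. Its numerical walls in the region $c-\beta r>0$ are nested semicircles. We call one of them a \emph{wall} if on it some semistable object of class $u$ has a Jordan--H\"older factor of class not proportional to $u$. The factors are then semistable along the whole wall. Walls are locally finite, and (semi)stability is constant in each chamber. Stability is open and semistability is closed in $(\alpha,\beta)$. If $E$ is semistable on a wall and is not stable on one side, there is an exact sequence $0\to A\to E\to B\to0$ of semistable objects of equal slope on the wall, with $\nu(A)\geq\nu(B)$ on that side.
\end{enumerate}

If a wall has endpoints $t_1<t_2$ on the $\beta$-axis, then $u$ and all the factors satisfy
\begin{equation}\label{eq:wall}
2d=(t_1+t_2)c-t_1t_2r,\qquad c-t_ir\geq0,\qquad \Delta=(c-t_1r)(c-t_2r).
\end{equation}
Thus their points $\Pi$ lie on the line through the points $(t_i,t_i^2/2)$ of the parabola $w=x^2/2$.

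\begin{lem}\label{lem:segment}
On a wall for $u$ there is a stable factor $A$ with the following properties: $r(A)$ has the sign of $r(u)$, $\Delta(A)<\Delta(u)$, and $\Pi(A)\neq\Pi(u)$ lies on the segment from $\Pi(u)$ to the nearer of the two points $(t_i,t_i^2/2)$.
\end{lem}

\begin{proof}
The quantity $r/(c-\beta r)$ for $u$ is a weighted average of the same quantities for the factors, and these are not all equal. Take a factor for which it is larger if $r(u)>0$, and smaller if $r(u)<0$. Then $\mu(A)$ lies strictly between $\beta$ and $\mu(u)$, and the assertions follow from \eqref{eq:wall}.
\end{proof}

\subsection{A stronger Bogomolov inequality}

Suppose that $n=3$. For a reflexive sheaf $G$, let $\ell(G)$ be the length of $\mathcal{E}xt^1(G,\O_X)$; it vanishes exactly when $G$ is locally free. Serre duality gives $\chi(G^\vee(k))=-\chi(G(-k-2))+\ell(G)$. By Riemann--Roch,
\begin{equation}\label{eq:RR}
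\chi(G)+\chi(G^\dagger)=r+\tfrac32c+3d+\ell(G),\qquad
\chi(G)+\chi(G^\vee)=2r+6d+\ell(G).
\end{equation}

\begin{lem}\label{lem:van}
Let $n=3$ and let $G$ be a sheaf which is $\nu_{\alpha,-1}$-semistable for all $\alpha>0$. Then $H^3(G(k))=0$ for $k\geq-1$, and $H^2(G(k))=0$ for all $k\geq0$ with $e/m>-(k+1)/2$. In particular $\chi(G)=-h^1(G)\leq0$ if $H^0(G)=0$ and $e/m>-1/2$.
\end{lem}

\begin{proof}
The two groups are dual to $\Hom(G,\O_X(-k-2))$ and $\Hom(G,\O_X(-k-2)[1])$. The first vanishes because $G\in\Coh^{-1}(X)$. For the second, the slopes of $G$ and $\O_X(-k-2)[1]$ tend to $e/m$ and $-(k+1)/2$ as $\alpha\to0$.
\end{proof}

Consider the convex region
\[
\Theta=\left\{(x,w):\ -1<x<0,\quad w\geq0,\quad w\geq-x-\tfrac12\right\}.
\]
For $r>0$, the condition $\Pi\in\Theta$ means that $-1<\mu<0$ and $d,e\geq0$. It is invariant under $\dagger$.

\begin{prop}\label{prop:theta}
No tilt-semistable object and no slope-semistable torsion-free sheaf on $X$ has $\Pi\in\Theta$.
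\end{prop}

\begin{proof}
Given a slope-semistable sheaf with $\Pi\in\Theta$, take a slope-stable factor with maximal $d/r$ and pass to its reflexive hull. This is a slope-stable reflexive sheaf with $\Pi\in\Theta$ and no larger discriminant, and it is tilt-stable for $\alpha\gg0$. So it suffices to treat tilt-semistable objects. Let $E$ be a counterexample with minimal $\Delta$.

A class with $\Pi\in\Theta$ satisfies
\[
\Delta/r^2\leq\min\{\mu^2,(\mu+1)^2\}\leq\tfrac14 .
\]
By \eqref{eq:wall}, the nearer endpoint of any of its walls lies in $(-1,0)$, so the segment of Lemma~\ref{lem:segment} is contained in $\Theta$. Hence a class with $\Pi\in\Theta$ and $\Delta\leq\Delta(E)$ has no walls. In particular $E$ is semistable for $\alpha\gg0$. Applying the first step to $E$ or to $\cH^{-1}(E)$, we find a slope-stable reflexive sheaf $G$ with $\Pi(G)\in\Theta$ and $\Delta(G)\leq\Delta(E)$. Then $G$, $G^\dagger$ and $G[1]$ are semistable wherever they have $c-\beta r>0$.

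If $n=3$, Lemma~\ref{lem:van} gives $\chi(G),\chi(G^\dagger)\leq0$. This contradicts \eqref{eq:RR}, because $r+\frac32c+3d=\frac r4+\frac32(d+e)>0$.

If $n=4$, let $X'$ be a general hyperplane section and take $\beta=\mu(G)-\frac12$. The sequence
\[
0\to G\to G|_{X'}\to G(-1)[1]\to0
\]
is exact in $\Coh^\beta(X)$. Its outer terms are semistable of slopes $\pm(\frac14-\Delta/r^2-\alpha^2)$, which can be made arbitrarily close to zero. A subsheaf $A\subset G|_{X'}$ has tilt-slope $\mu_{X'}(A)-\mu(G)$ for every $\alpha$, so this number is at most zero. Thus $G|_{X'}$ is slope-semistable on $X'$, against the case $n=3$.
\end{proof}

\begin{lem}\label{lem:nowall}
Let $u$ be a class with $r>0$ and $1\leq m\leq3$. Assume that either
\[
\text{\rm(a)}\ \ c\leq0\text{ and }e\geq m/6,\qquad\text{or}\qquad\text{\rm(b)}\ \ \mu=-\tfrac12\text{ and }e\geq-m/6 .
\]
Then no wall for $u$ meets the line $\beta=-1$, and no wall for $-u^\dagger$ meets the line $\beta=0$.
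\end{lem}

\begin{proof}
Suppose that a wall for $u$ meets $\beta=-1$, and let $A$ be as in Lemma~\ref{lem:segment}. Then $m(A)\in\{1,2\}$ and $-1<\mu(A)<\mu(u)$. Equality of the slopes $\nu_{\alpha,-1}$ gives $e(A)/m(A)>e(u)/m(u)$. Note that $e(A)$ is congruent to both $\pm m(A)/6$ modulo $\frac13\ZZ$.

In case (a) we get $e(A)\geq m(A)/6+1/3$ and $c(A)\leq-1$, so
\[
d(A)=e(A)-\tfrac12m(A)-\tfrac12c(A)\geq\tfrac13(1-m(A))+\tfrac12>0.
\]
In case (b) we get $e(A)\geq1/3-m(A)/6\geq0$, and $d(A)>e(A)$ because $\mu(A)<-\frac12$. In both cases $\Pi(A)\in\Theta$, which is impossible.

The involution $u\mapsto-u^\dagger$, $\beta\mapsto-1-\beta$ preserves the lattice of classes, the numerical walls and $\Theta$. So the same computation proves the second assertion.
\end{proof}

\subsection{Restriction to a hyperplane section}

On a cubic threefold $X\subset\PP^4$ we write $\Omega=\Omega_{\PP^4}(1)|_X=\ker(\O_X^{\oplus5}\to\O_X(1))$. It has class $(4,-1,-\frac12)$. Since $H^0(\Omega)=0$, all its nonzero subsheaves have $c\leq-1$. Hence $\Omega$ and its subsheaves with $c=-1$ are slope-stable.

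The next lemma is the Grauert--M\"ulich argument \cite[Section~3.1]{HL}.

\begin{lem}\label{lem:GM}
Let $E$ be a torsion-free sheaf on $Y$ and let $X$ be a general hyperplane section.
\begin{enumerate}[{\rm(i)}]
\item Let $A$ be a step of the Gieseker Harder--Narasimhan filtration of $E|_X$. If $\Hom(A\otimes\Omega,E|_X/A)=0$, then $A$ is the restriction of a subsheaf of $E$.
\item If $E$ is slope-semistable, and either $r\leq4$ or $(r,c)=(6,-3)$, then $E|_X$ is slope-semistable.
\end{enumerate}
\end{lem}

\begin{proof}
The universal hyperplane section $q\colon\mathcal X\to Y$ is a projective bundle, and $T_{\mathcal X/Y}$ restricts to $\Omega$ on $X$. Over an open subset of $|H|$, the sheaves $A$ form a subsheaf $\mathcal A\subset q^*E$. Differentiation along the fibers of $q$ induces an $\O$-linear map $\mathcal A\otimes T_{\mathcal X/Y}\to q^*E/\mathcal A$. If it vanishes, the subspace defined by $\mathcal A$ is generically constant along the fibers of $q$, and so comes from a saturated subsheaf of $E$. This proves (i).

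In (ii), it follows that consecutive Harder--Narasimhan slopes of $E|_X$ differ by at most $\frac14$. Distinct fractions whose denominators add up to at most $4$ differ by at least $\frac13$, which settles the case $r\leq4$. Suppose that $(r,c)=(6,-3)$ and that $E|_X$ is unstable. The nearest slopes strictly above and strictly below $-\frac12$ are within $\frac14$ of it, so both corresponding factors have rank at least three. They are then the only factors, and their slopes differ by at least $\frac13$, a contradiction.
\end{proof}

For $y\in\PP^5$ we define the reflexive sheaf on $Y$
\[
K_y=\ker\left(V_y\otimes\O_Y\to\O_Y(1)\right).
\]
It is slope-stable for the same reason as $\Omega$.

\begin{lem}\label{lem:c1}
Let $G$ be a slope-stable sheaf with $c=-1$ and $2\leq r\leq4$ on a smooth cubic threefold or fourfold. Then $d\leq-\frac16$, and $d\leq-\frac12$ if $r\geq3$. If $r=4$ and $d=-\frac12$, then $G^{\vee\vee}$ is isomorphic to $\Omega$, respectively to $K_y$ for some $y\in\PP^5$.
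\end{lem}

\begin{proof}
We may assume that $G$ is reflexive. Since $d\in\frac16+\frac13\ZZ$, the first bound follows from Proposition~\ref{prop:theta}.

Let $n=3$, and assume that either $r\geq3$ and $d=-\frac16$, or $r=4$ and $d=-\frac12$. By Lemma~\ref{lem:nowall}(a), $G$ is semistable along $\beta=-1$, and so $\chi(G)\leq0$. The sheaf $G^\dagger$ is semistable along this line as well, because $m(G^\dagger)=1$; moreover $e(G^\dagger)=d$. If $d=-\frac16$, then $\chi(G^\dagger)\leq0$, and \eqref{eq:RR} gives the contradiction $r\leq2$. If $d=-\frac12$, then $H^2(G^\vee)=0$ by Lemma~\ref{lem:van}, and \eqref{eq:RR} gives $h^0(G^\vee)\geq5$.

Consider five independent sections $\O^{\oplus5}\to G^\vee$. Their image is not a trivial bundle, so it has $c\geq1$. By stability it has rank four and $c=1$, and the kernel is $\O(-1)$. Dualizing, $G$ is the kernel of a map $\O^{\oplus5}\to\O(1)$. The five linear forms are independent, since $H^0(G)=0$. Thus $G\cong\Omega$.

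If $n=4$, the bound follows from Lemma~\ref{lem:GM}(ii). In the last case $G^\vee|_X\cong\Omega^\vee$, and $H^1(\Omega^\vee(k))=0$ for all $k$. As $H^1(G^\vee(k))=0$ for $k\ll0$, we get $H^1(G^\vee(-1))=0$. So $G^\vee$ has five independent sections, and we conclude as before.
\end{proof}

\begin{lem}\label{lem:res}
Let $E$ be a $2$-Gieseker semistable sheaf of class $(3,0,-1)$ on $Y$. Then $E|_X$ is $2$-Gieseker semistable for a general hyperplane section $X$.
\end{lem}

\begin{proof}
First, let $Q$ be the image of a nonzero map from $\Omega$ to a slope-semistable sheaf with $c=0$ and $r\leq2$. Then $c(Q)=0$, and Lemma~\ref{lem:c1}, applied to the kernel, gives
\begin{equation}\label{eq:Q}
d(Q)\geq\tfrac13(1-r(Q)).
\end{equation}

By Lemma~\ref{lem:GM}(ii), $E|_X$ is slope-semistable. If the statement fails, let $A\neq0$ be the part of its Harder--Narasimhan filtration whose factors have $d/r>-\frac13$, and let $B$ be the quotient. By Lemma~\ref{lem:GM}(i) there is a nonzero map $A\otimes\Omega\to B$.

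\smallskip
\noindent\emph{Case $r(A)=1$.} Here $d(A)=0$, so $A=\O_X$ away from finitely many points. We obtain a nonzero map $\Omega\to B^{\vee\vee}$ whose image $Q$ lies in $B$ away from these points. Then $d(Q)\leq-r(Q)/3$, against \eqref{eq:Q}.

\smallskip
\noindent\emph{Case $r(A)=2$.} Here $d(A)\geq-\frac13$, and $B\subset\O_X$ is an ideal with $d(B)\leq-\frac23$. Let $Q$ be the image of $\Omega\to A^\vee$, and let $J\subset B$ be the image of the pairing $A\otimes Q\to\O_X$. It suffices to show that $d(J)\geq-\frac13$.

If $r(Q)=1$, then $Q=\O_X$ away from finitely many points by \eqref{eq:Q}. Away from them $J$ is a quotient of $A$ by a rank one sheaf with $c=0$, so $d(J)\geq d(A)$. If $r(Q)=2$, then \eqref{eq:Q} and the Bogomolov inequality $d(A^\vee)\leq0$ show that $Q$ has colength at most one in $A^\vee$ at the generic point of any curve. There $Q$ contains a member of a basis of $A^\vee$, so the colength of $J$ is at most that of $A$ in $A^{\vee\vee}$. Hence $d(J)\geq d(A)-d(A^{\vee\vee})\geq-\frac13$.
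\end{proof}

\section{Tilt-semistable objects of rank three}\label{sec:three}

In this section and the next, $Y$ is any smooth cubic fourfold. We classify the tilt-semistable objects with Chern character $\bv_2$.

For $y\in Y$, the sequence $0\to K_y\to V_y\otimes\O_Y\to\I_y(1)\to0$ gives $\ch(K_y)=\bv_2+\ch(\O_Y(-1))$ and
\begin{equation}\label{eq:cohK}
\begin{gathered}
R\Gamma(K_y(1))=\textstyle\bigwedge^2V_y,\qquad R\Gamma(K_y)=R\Gamma(K_y(-1))=0,\\
R\Gamma(K_y(-2))=\CC[-2].
\end{gathered}
\end{equation}
So the non-split extensions between $K_y$ and $\O_Y(-1)[1]$ are
\[
K_y\to F_{y,\omega}\to\O_Y(-1)[1]\qquad\text{and}\qquad\O_Y(-1)[1]\to P_y\to K_y,
\]
where $F_{y,\omega}=\coker(\omega\colon\O_Y(-1)\to K_y)$ for $0\neq\omega\in\bigwedge^2V_y$, and $P_y$ is unique. By \eqref{eq:cohK} and Serre duality, $P_y\in\TY$; this is the object considered in \cite{Ou}.

\subsection{The walls}

\begin{prop}\label{prop:walls}
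The class $(3,0,-1)$ has no wall other than $W_0$.
\end{prop}

\begin{proof}
The endpoints of $W_0$ are $-1$ and $-\frac23$. A larger wall would meet $\beta=-1$, which Lemma~\ref{lem:nowall}(a) excludes.

Consider a smaller wall, with endpoints $t_1<t_2$. Then $t_1t_2=\frac23$, so $|t_1|>\frac45$, and $s=-(t_1+t_2)$ satisfies $2\sqrt6<3s<5$. By \eqref{eq:wall}, the factors have $d=-sc/2-r/3$. They are not all proportional, so one of them has $c<0$. This factor has $r>0$ and $t_2\leq\mu<0$. It also has $e>0$, since $w+x+\frac12$ is positive at $(t_2,t_2^2/2)$ and at $(0,-\frac13)$. By Proposition~\ref{prop:theta} we have $d<0$, whence $r>2|c|$. On the other hand $c-t_1r\leq-3t_1$ gives $r<3+\frac54|c|$. Therefore $|c|\leq3$, and
\[
0<|c|(5-3s)<3(5-2\sqrt6)<1.
\]
This is absurd, because $3s|c|=6d+2r$ is an integer.
\end{proof}

\begin{prop}\label{prop:factors}
Let $E$ be semistable on $W_0$ with $\ch(E)=\bv_2$. For any Jordan--H\"older filtration of $E$, one of the following holds:
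\begin{enumerate}[{\rm(I)}]
\item every factor has class $(k,0,-k/3)$ for some $k$;
\item there are two factors, $\O_Y(-1)[1]$ and $K_y$ for some $y\in Y$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:wall}, the factors satisfy $d=-5c/6-r/3$, that is, $e=m/6$. They also satisfy $0\leq m\leq3$ and $c+2r/3\geq0$. If (I) fails, some factor $G$ has $c<0$, hence $r>0$ and $-\frac23\leq\mu<0$. Proposition~\ref{prop:theta} gives $d<0$, that is, $m>3|c|/2$. So $G$ has class $(3,-1,-\frac16)$ or $(4,-1,-\frac12)$.

Now $G$ is stable just outside $W_0$, and any larger wall for it meets $\beta=-1$. By Lemma~\ref{lem:nowall}(a) it is a slope-stable sheaf. By Lemma~\ref{lem:c1} it has rank four and $G^{\vee\vee}\cong K_y$ with $y\in\PP^5$.

The remaining factors have $m=0$, so there is only one, of class $(-1,1,-\frac12)$. It has $\Delta=0$, hence no walls. By (T2) it has $\cH^{-1}=\O_Y(-1)$, and its $\cH^0$ is supported in codimension at least three. Then $\Ext^2(\cH^0,\O_Y(-1))=0$, so $\cH^0$ splits off and must vanish.

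It follows that $\ch(G)=\bv_2+\ch(\O_Y(-1))$. This equals $\ch(K_y)$ if $y\in Y$, and exceeds $\ch(K_y)$ by the class of a point if $y\notin Y$. Since $G\subset K_y$, we get $y\in Y$ and $G=K_y$.
\end{proof}

\subsection{Cohomology of semistable sheaves}

The Hilbert polynomial of $\bv_2$ is
\[
h(k)=\tfrac38k(k+1)(k+2)(k+3).
\]

\begin{prop}\label{prop:sheaves}
Let $E$ be a $2$-Gieseker semistable sheaf of class $(3,0,-1)$ with $\chi(E(k))\geq h(k)$ for $k\gg0$. Then $\chi(E(k))=h(k)$ and
\[
R\Gamma(E(1))=\CC^9,\qquad R\Gamma(E)=R\Gamma(E(-1))=0.
\]
Moreover $\Ext^i(E,\O_Y(-1))=0$ for $i\neq1,2$, and $E\in\TY$ if and only if $\Ext^1(E,\O_Y(-1))=0$.
\end{prop}

\begin{proof}
Write $\chi(E(k))=h(k)+ak+b$, and let $E_X$ be the restriction to a general hyperplane section. By Lemmas~\ref{lem:res} and~\ref{lem:nowall}(a), $E_X$ has no sections and is semistable along $\beta=-1$. By Lemma~\ref{lem:van}, $H^i(E_X(k))=0$ for $i\geq2$ and $k\geq0$, and $a=\chi(E_X)\leq0$. So $a=0$ and $R\Gamma(E_X)=0$.

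The sequence $0\to\O_X(-1)\to\O_X^{\oplus5}\to\Omega^\vee\to0$ now gives
\[
H^1(E_X(1))\cong\Ext^2(\Omega^\vee,E_X)\cong\Hom(E_X,\Omega^\dagger(-1)[1])^\vee .
\]
By the second assertion of Lemma~\ref{lem:nowall}, $\Omega^\dagger(-1)[1]$ is semistable along $\beta=-1$. As $\alpha\to0$ its slope tends to $-\frac16$, while that of $E_X$ tends to $\frac16$. Hence $H^1(E_X(1))=0$, and $E_X$ is $2$-regular. Altogether $H^i(E_X(k))=0$ for $i\geq1$ and $k\geq0$.

By the restriction sequence and Serre vanishing, $H^i(E(k))=0$ for $i\geq2$ and $k\geq-1$. Thus $0\leq b=\chi(E)=-h^1(E)$, so $b=0$ and $R\Gamma(E)=0$. The restriction sequence then yields the cohomology of $E(\pm1)$, and also $H^i(E(-2))\cong H^{i-1}(E_X(-1))$. This group vanishes for $i\neq2,3$. The last assertions follow from $\chi(E(-2))=0$ and Serre duality.
\end{proof}

\subsection{The classification}

Let $\cS$ be the set of $2$-Gieseker semistable sheaves in $\TY$ with Chern character $\bv_2$.

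\begin{thm}\label{thm:class}
Let $\beta<0$. Outside $W_0$, the $\nu_{\alpha,\beta}$-semistable objects with Chern character $\bv_2$ are the sheaves in $\cS$ and the sheaves $F_{y,\omega}$. Inside $W_0$, they are the sheaves in $\cS$ and the objects $P_y$. The objects $F_{y,\omega}$ and $P_y$ are stable in the respective regions.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:walls} there are just two chambers, so an object $E$ which is semistable in either of them is semistable on $W_0$. The slope of $\O_Y(-1)[1]$ is larger than that of $E$ outside $W_0$, and smaller inside.

In case (I) of Proposition~\ref{prop:factors}, the factors remain stable near $W_0$, so $E$ is semistable on both sides. It is then a $2$-Gieseker semistable sheaf with $\Hom(E,\O_Y(-1)[1])=0$, and $E\in\cS$ by Proposition~\ref{prop:sheaves}. In case (II), $E$ is unstable on at least one side. If it is semistable outside it is some $F_{y,\omega}$, and if it is semistable inside it is $P_y$. In particular the two cases exclude each other. Since $F_{y,\omega}\notin\TY$, every sheaf in $\cS$ falls under case (I).

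It remains to prove stability. By Lemma~\ref{lem:nowall}(a), $K_y$ is semistable on $W_0$. Hence so is each non-split extension $0\to A\to E\to B\to0$ defining $F_{y,\omega}$ or $P_y$. This $E$ is unstable on the side where $\nu(A)>\nu(B)$, so all its Jordan--H\"older filtrations are of type (II). If it were not stable on the other side, (T3) would give a subobject $B'$ of $E$ with $\ch(B')=\ch(B)$, equal to $\O_Y(-1)[1]$ or to some $K_{y'}$. As $\Hom(B',A)=0$, the map $B'\to B$ would be nonzero, hence an isomorphism, and the extension would split.
\end{proof}

The right mutation
\[
\rho(E)=\cone\left(E\to\RHom(E,\O_Y(-1))^\vee\otimes\O_Y(-1)\right)[-1]
\]
is defined in families. It fixes the sheaves in $\cS$, and $\rho(F_{y,\omega})=\rho(K_y)=P_y$.

If $P\subset Y$ is a plane, then $\I_P\in\TY$ has class $(1,0,-\frac13)$ and Hilbert polynomial $h/3$.

\begin{cor}\label{cor:planes}
If $E\in\cS$ is not stable on $W_0$, its stable factors are either three ideals of planes, or one such ideal and a rank two sheaf in $\TY$.
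\end{cor}

\begin{proof}
The factors are $2$-Gieseker semistable sheaves, by Lemma~\ref{lem:nowall}(a). At least one has rank one. Such a factor is the ideal of a subscheme containing a plane $P$, so its Hilbert polynomial is at most $h/3$, with equality only for $\I_P$. A rank two factor $G$ has Hilbert polynomial at most $2h/3$, by Proposition~\ref{prop:sheaves} applied to $G\oplus\I_P$. Hence all these bounds are attained. Finally, $G\in\TY$ because $E,\I_P\in\TY$.
\end{proof}

\section{Tilt-stability and Bridgeland stability agree}\label{sec:bridgeland}

In this section we finish the proof of Part~(1). We check Bridgeland semistability directly for enough objects, and reach the others through the irreducibility of Bridgeland moduli spaces.

\subsection{Bridgeland stability}

We recall the construction of $\sigma$ from \cite[Sections~7--9]{BLMS}; see also \cite[Section~2]{LPZ}. Let $L\subset Y$ be a line lying in no plane of $Y$. Let $\tau\colon\widetilde Y\to Y$ be its blow-up and $\pi\colon\widetilde Y\to\PP^3$ the projection from $L$. This conic bundle has an even Clifford algebra $\cB_0$ and Clifford modules $\cB_j$, $j\in\ZZ$, of rank four. Every $\cB_0$-module has rank divisible by four, and the Serre functor of $\Db(\PP^3,\cB_0)$ sends $\cB_j$ to $\cB_{j-3}[3]$. We need the following facts.

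\begin{enumerate}[(B1)]
\item There is a rank two quotient bundle $\mathcal Q$ of $\pi^*\cB_2\otimes\tau^*\O_Y(-1)$ such that the functor $E\mapsto E^\flat=R\pi_*(\tau^*E\otimes\mathcal Q)[1]$ identifies $\TY$ with $\langle\cB_1,\cB_2,\cB_3\rangle^\perp$. One has $\O_Y(-1)^\flat=\cB_{-1}$ and $\O_Y^\flat=0$, and the quotient map induces $\O_Y(1)^\flat=\cB_2[1]$.
\item Let $(r',c',d')$ be the modified Chern character $\ch^{-1}_{\cB_0,\leq2}$, and fix $0<a<\frac14$. The slope $(d'-a^2r'/2)/c'$ defines tilt-stability on $\Coh^{-1}(\PP^3,\cB_0)$. For $j=1,2,3$, the object $\cB_j$ is stable of positive slope and $\cB_{j-3}[1]$ is stable of negative slope. On the image of $\TY$ one has $d'=-\frac7{32}r'$, and $\bv_2$ maps to $(0,6,0)$.
\item The stability condition $\sigma$ is obtained by tilting at slope zero and restricting to $\TY$. In particular, if $E\in\TY$ and $E^\flat$ is tilt-semistable of slope zero, then $E$ is $\sigma$-semistable of phase zero. The central charge depends only on the class $(r,c,d)$ and determines it. Finally, $\sigma$ is independent of $L$ \cite[Proposition~2.6]{LPZ}.
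\end{enumerate}

From now on, $\sigma$-semistable objects are taken of phase zero. They have class $(k,0,-k/3)$ with $k>0$.

\begin{prop}\label{prop:sigma}
Let $E\in\TY$ be either a subsheaf of $\O_Y^{\oplus3}$ of class $(3,0,-1)$, or one of the objects $P_y$. Then $E$ is $\sigma$-semistable.
\end{prop}

\begin{proof}
In the first case $T=\O_Y^{\oplus3}/E$ has two-dimensional support. A general line $L$ misses it, and then $\pi$ is finite on it. So $E^\flat=T^\flat[-1]$ is a torsion sheaf. In the second case choose $L\not\ni y$. By (B1), $K_y^\flat$ is the kernel of a surjection from $\cB_2$ onto a sheaf of finite length, and $P_y^\flat$ is an extension of $K_y^\flat$ by $\cB_{-1}[1]$. In both cases $E^\flat$ lies in $\Coh^{-1}(\PP^3,\cB_0)$ and has slope zero.

Let $A\subset E^\flat$ be the part of the Harder--Narasimhan filtration with slopes in $(0,+\infty]$, and let $B$ be the quotient. We have to show that $A=0$. As in \cite[Section~4]{BLMS}, for $j=1,2,3$ we find
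\begin{align*}
\Ext^i(\cB_j,A)&\cong\Ext^{i-1}(\cB_j,B)=0&&\text{for }i\leq1,\\
\Ext^i(\cB_j,A)&\cong\Ext^{2-i}(A,\cB_{j-3}[1])^\vee=0&&\text{for }i\geq2.
\end{align*}
So $A$ comes from $\TY$. Suppose that $A\neq0$. It is not a sheaf of finite length, since $\Hom(\cB_1,A)=0$. Therefore
\[
0<d'(A)-\tfrac{a^2}2r'(A)=-\left(\tfrac7{32}+\tfrac{a^2}2\right)r'(A),
\]
and $r'(A)<0$. This is impossible if $E^\flat$ is a sheaf. If $E=P_y$, then $\cH^{-1}(A)\subset\cB_{-1}$ has rank four and $\cH^0(A)$ is torsion. So $A$ maps to zero in $K_y^\flat$ and is a subobject of $\cB_{-1}[1]$, against (B2).
\end{proof}

\begin{lem}\label{lem:rankone}
The $\sigma$-stable objects of rank one are the ideals of planes in $Y$. For a plane $P$, the character $\bw_P=\bv_2-\ch(\I_P)$ is primitive and $\chi(\bw_P,\bw_P)=0$.
\end{lem}

\begin{proof}
An integral Hodge class $\gamma\in H^4(Y,\ZZ)$ with $\gamma H^2=1$ has odd positive square; the square is never $1$; and if it is $3$, then $\gamma$ is the class of a plane. See \cite{Vo} and \cite[Sections~2.2--2.4]{DIO}.

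Proposition~\ref{prop:sigma} applies to $\I_P^{\oplus3}$, so $\I_P$ is $\sigma$-semistable, and it is stable because its rank is minimal. Conversely, let $E$ be stable of rank one. A Chern character in $\TY$ is determined by its part of degree at most two. So $\ch(E)=\frac13\bv_2-(\gamma-\frac13H^2)$, where $\gamma=c_2(E)$ and $\gamma H^2=1$. As $\chi(\bv_2,\bv_2)=-6$, we get $\gamma^2-1=\chi(E,E)\leq2$. Thus $\gamma$ is the class of a plane $P$, and $\chi(E,\I_P)=2$ forces $E\cong\I_P$.

The same formula gives $\chi(\bw_P,\bw_P)=0$. If $\bw_P$ were divisible, then $\gamma=(H^2-[P])/2$ would be integral with $\gamma H^2=\gamma^2=1$.
\end{proof}

\subsection{Mukai's argument}

Let $\bu$ be $\bv_2$ or some $\bw_P$, and put $N=2-\chi(\bu,\bu)$, which is $8$ or $2$. Choose a $\bu$-generic stability condition close to $\sigma$, and let $M_{\bu}$ be its moduli space of stable objects with Chern character $\bu$. By \cite[Theorem~29.2]{BLMNPS}, this is a smooth irreducible projective variety of dimension $N$. Its objects are $\sigma$-semistable, and it contains all the $\sigma$-stable ones.

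The following argument goes back to Mukai \cite{Mu}; see also \cite[Theorem~4.1]{KLS} and \cite[Appendix~A]{BLMS}. We include it because no stability is assumed for $G$.

\begin{lem}\label{lem:mukai}
For every $G\in\TY$ with $\ch(G)=\bu$ there are $E\in M_{\bu}$ and $i\neq1$ with $\Ext^i(G,E)\neq0$.
\end{lem}

\begin{proof}
Cutting a Brauer--Severi variety over $M_{\bu}$ by general hyperplanes, we find a smooth projective variety $B$, generically finite over $M_{\bu}$ and of dimension $N$, with a universal family $\cE$. By Grothendieck--Riemann--Roch, the rational Chern classes of $C(G)=Rp_*R\mathcal{H}om(G\boxtimes\O_B,\cE)[1]$ depend only on $\bu$. If the lemma fails, $C(G)$ is a vector bundle of rank $N-2$, so $c_N(C(G))=0$.

Now let $E_0\in M_{\bu}$ be general, with $\delta>0$ preimages in $B$. Away from these points $C(E_0)$ is a vector bundle. Near each of them it is represented by a complex $\O\to\O^{\oplus N}\to\O$ whose linear parts are given by the Yoneda product with the Kodaira--Spencer class. By Serre duality, the entries of each map form a regular system of parameters.

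Blow up the $\delta$ points, with exceptional divisor $\Xi$. The first map extends to a subbundle $\O(\Xi)$ and the second has image $\O(-\Xi)$. So the pull-back of $C(E_0)$ has K-class $[Q]+[\O_\Xi(\Xi)]-[\O_\Xi]$, where $Q$ is a vector bundle of rank $N-2$. Hence $c(Q)=c(C(E_0))/(1-\Xi^2)$. In degree $N$ this reads $0=c_N(C(E_0))+\Xi^N$, so $c_N(C(E_0))=\delta\neq0$, a contradiction.
\end{proof}

\subsection{Proof of Part (1) of the Main Theorem}

The statement on walls follows from Proposition~\ref{prop:walls} and Theorem~\ref{thm:class}. Fix $(\alpha,\beta)$ inside $W_0$ and close to it.

\smallskip
\noindent\emph{Bridgeland semistable objects are tilt-semistable.} It suffices to treat the stable factors. Since $\I_P$ is tilt-semistable by Lemma~\ref{lem:nowall}(a) and Proposition~\ref{prop:walls}, being stable on $W_0$ as a factor of $F\oplus\I_P\in\cS$ with $F$ the rank two sheaf below, Lemma~\ref{lem:rankone} leaves a $\sigma$-stable $E\in M_{\bu}$, of rank $k\in\{2,3\}$.

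Consider the sheaves $F=\ker(\O_Y^{\oplus k}\to T)$, where the map is the evaluation and $T$ is as follows. For $k=3$, we take $T=\I_{C/S}(2)$, with $C$ a twisted cubic on a smooth cubic surface $S\subset Y$. For $k=2$, we take $T=\O_Q(1,0)$, with $Q$ a smooth quadric residual to $P$. In both cases $T$ is globally generated, $R\Gamma(T)=\CC^k$ and $R\Gamma(T(-1))=R\Gamma(T(-2))=0$. So $F\in\TY$ and $\ch(F)=\bu$. By Proposition~\ref{prop:sigma}, applied to $F$ or to $F\oplus\I_P$, the sheaf $F$ is $\sigma$-semistable.

A nonzero saturated subsheaf of $F$ with $c=0$ is the kernel of a nonzero map $\O_Y^{\oplus j}\to T$, and so has $d=-k/3$. Hence $F$ is $2$-Gieseker stable and has no nonzero map to or from the ideal of a plane. By Lemma~\ref{lem:rankone}, it is $\sigma$-stable. Since $F$ determines the support of $T$, these sheaves depend on $N$ parameters and fill a dense constructible subset of $M_{\bu}$.

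Thus $E$ is the special member of a family over a smooth curve whose general member is such an $F$. After a base change, the general members also have a Gieseker semistable limit $F_0$. By semicontinuity there are $k$ independent maps $F_0\to\O_Y$. The image of $F_0\to\O_Y^{\oplus k}$ has $c=0$ and lies in no proper trivial summand, so this map is injective.

If $k=2$, then $F_0\oplus\I_P\in\cS$ by Theorem~\ref{thm:class}. If $k=3$, then $\rho(F_0)$ is $F_0\in\cS$ or some $P_y$. In all cases $\rho(F_0)$ is tilt-semistable, and it is $\sigma$-semistable by Proposition~\ref{prop:sigma}. Applying $\rho$ to the family, semicontinuity gives a nonzero map $E\to\rho(F_0)$, which must be an isomorphism.

\smallskip
\noindent\emph{Tilt-semistable objects are Bridgeland semistable.} By Theorem~\ref{thm:class}, Corollary~\ref{cor:planes} and Lemma~\ref{lem:rankone}, it suffices to treat a tilt-stable $G\in\TY$ with $\ch(G)=\bu$. Let $E\in M_{\bu}$ be as in Lemma~\ref{lem:mukai}. It is tilt-semistable by the first part. Both objects lie in $\Coh^\beta(Y)\cap\TY$, so Serre duality gives a nonzero map between them in one direction. As $G$ is stable, its kernel and cokernel have class zero, so they are sheaves of dimension at most one. The kernel vanishes by semistability, and then the cokernel has zero Chern character. Hence $G\cong E$.\qed

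\section{$Z'$ and the moduli spaces of sheaves of rank three and zero}\label{sec:gieseker}

From now on $Y$ contains no plane, and hence no surface of degree at most two. We write $Z$ and $Z'$ for $Z(Y)$ and $Z'(Y)$.

By Corollary~\ref{cor:planes}, all the objects in Theorem~\ref{thm:class} are stable. So the moduli space outside $W_0$ is $\mM(\bv_2)$, and by Part~(1) the one inside is the moduli space of $\sigma$-stable objects. The latter is $Z$ by \cite[Theorem~1.2]{LPZ}. More precisely, for a generalized twisted cubic $C$ on a cubic surface $S\subset Y$, put $F_C=\ker(\O_Y^{\oplus3}\to\I_{C/S}(2))$. The image of $C$ in $Z$ corresponds to $\rho(F_C)$. Moreover $F_C\in\TY$ exactly when $C$ is aCM \cite[Lemma~2.3 and Remark~2.4]{LLMS}. Thus $\cS=Z\setminus Y$ consists of these sheaves $F_C$, and the objects $P_y$ form the center $Y\subset Z$ of the blow-up.

The mutation defines a morphism $\rho\colon\mM(\bv_2)\to Z$, which we now describe.

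\subsection{Proof of Part (2) of the Main Theorem}

Let $U\to Z$ be an \'etale map over which there is a universal family $\cE$. By Proposition~\ref{prop:sheaves} and \eqref{eq:cohK}, the complex $Rp_*\cE(1)$ has derived fiber $\CC^9$ at the points of $\cS$, and $\CC[1]\oplus\bigwedge^2V_y$ at $P_y$. Let $\cG=\cH^0(Rp_*\cE(1))$.

\begin{prop}\label{prop:grass}
The scheme $\mM(\bv_2)\times_ZU$ is the Grassmannian of locally free quotients of rank nine of $\cG$.
\end{prop}

\begin{proof}
Let $B$ be a $U$-scheme, and let $\cF$ be a family of stable sheaves with $\rho(\cF)\cong\cE_B$. Locally on $B$ this isomorphism is unique up to a unit. The definition of $\rho$ gives a triangle
\begin{equation}\label{eq:tri}
\mathcal U\boxtimes\O_Y(-1)\to\cE_B\to\cF,
\end{equation}
where $\mathcal U$ is a perfect complex on $B$, in degrees $-1$ and $0$ by Proposition~\ref{prop:sheaves}. Twisting and pushing forward, we obtain a surjection from $\cG_B$ onto the rank nine bundle $p_*\cF(1)$.

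Conversely, given a rank nine quotient $\cG_B\to\mathcal W$, set $\mathcal U=\cone(Rp_*\cE_B(1)\to\mathcal W)[-1]$ and define $\cF$ by \eqref{eq:tri}. Over a point of $\cS$ the fiber of $\mathcal U$ is zero. Over $P_y$ it is $\CC[1]\oplus\CC\omega$ for some $\omega\neq0$, and the fiber of $\cF$ is $F_{y,\omega}$. So $\cF$ is a flat family of stable sheaves with $\rho(\cF)=\cE_B$ and $p_*\cF(1)=\mathcal W$. The two constructions are inverse to each other.
\end{proof}

Near a point $P_y$, the complex $Rp_*\cE(1)$ is represented by a map $s\colon\O_U\to\O_U^{\oplus10}$, which vanishes set-theoretically along $Y$.

\begin{lem}
The zero scheme of $s$ is smooth of dimension four.
\end{lem}

\begin{proof}
Its tangent space at $P_y$ is the kernel of $\Ext^1(P_y,P_y)\to\Ext^1(\O_Y(-1)[1],P_y)$, hence a quotient of $\Ext^1(K_y,P_y)$. It suffices to see that the latter has dimension four. Since $P_y\in\TY$, the definition of $K_y$ and Serre duality give
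\[
\Ext^i(K_y,P_y)\cong\Ext^{i+2}(\O_y,P_y)\cong\Ext^{2-i}(P_y,\O_y)^\vee.
\]
The extension defining $P_y$ is non-split, so $\Hom(K_y,P_y)=0$ and $\Ext^2(P_y,\O_y)=0$. We get the exact sequence
\[
0\to\Ext^1(K_y,\O_y)\to\Ext^1(P_y,\O_y)\to\CC\to\Ext^2(K_y,\O_y)\to0.
\]
For $i=1,2$, the space $\Ext^i(K_y,\O_y)\cong\Ext^{i+2}(\O_y,\O_y)$ has dimension $4$ and $1$, respectively. This proves the claim.
\end{proof}

In a suitable frame we thus have $s=(s_1,\dots,s_4,0,\dots,0)$, where $s_1,\dots,s_4$ are local coordinates cutting out $Y$. By Proposition~\ref{prop:grass}, $\mM(\bv_2)$ is \'etale locally the subscheme $\{s\wedge l=0\}$ of $U\times\PP^9$, where $l=[l_1:\dots:l_{10}]$. On the chart $l_1=1$ its equations are
\[
s_i=s_1l_i\quad(2\leq i\leq4),\qquad s_1l_j=0\quad(5\leq j\leq10).
\]
On the chart $l_5=1$ they are $s_1=\dots=s_4=0$, and the other charts are analogous. So $\mM(\bv_2)$ is reduced. It is the union of the blow-up $Z'$ of $Z$ along $Y$ and of $\rho^{-1}(Y)$, and they meet along $D$. Finally, $\rho^{-1}(Y)$ is the bundle of lines in $\bigwedge^2V_y$, that is, $\mP$.\qed

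\subsection{Proof of Part (3) of the Main Theorem}

Let $T\in\mM(\bv_1)$. It is pure of dimension two and multiplicity three, with $\chi(T(k))=\frac32(k+1)(k+2)$. So it is a rank one torsion-free sheaf on an integral surface of degree three. A general hyperplane section $\Gamma$ of this surface is integral of arithmetic genus at most one, and $\chi(T|_\Gamma(k))=3(k+1)$. Hence $H^1(T|_\Gamma(k))=0$ for $k\geq0$. This implies $H^2(T)=0$, and so $h^0(T)\geq3$.

Let $F$ and $Q$ be the kernel and the cokernel of three independent sections $\O_Y^{\oplus3}\to T$. Every nonzero saturated subsheaf of $F$ with $c=0$ has $d=-1$, so $F$ is $2$-Gieseker stable of class $(3,0,-1)$. Its Hilbert polynomial is $h(k)+\chi(Q(k))$. By Proposition~\ref{prop:sheaves}, $Q=0$ and $R\Gamma(T)=\CC^3$.

So $T\mapsto F$ defines a morphism $\mM(\bv_1)\to\mM(\bv_2)$. As in \cite[Section~2.3]{LLMS}, it is injective because $T=F^{\vee\vee}/F$. Its differential $\Ext^1(T,T)\to\Ext^2(T,F)\cong\Ext^1(F,F)$ is injective because $\Ext^1(T,\O_Y)=0$. Hence it is a closed embedding.

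The image contains $\cS$, and so it contains $Z'$. It also contains $\mG$: if $\omega=x_1\wedge x_2$ and $S=\{x_1=x_2=0\}\subset Y$, then $F_{y,\omega}=\ker(\O_Y^{\oplus3}\to\I_{y/S}(1))$.

Conversely, let $B$ be the scheme-theoretic intersection of $\mM(\bv_1)$ and $\mP$. The identification $\Hom(K_y,\O_Y)=V_y^\vee$ holds for all $y$, hence in families. So, locally on $B$, the composition $K_y\to F_{y,\omega}\to\O_Y^{\oplus3}$ is given by a surjection of vector bundles $V_y\to\O_B^{\oplus3}$. As it kills $\omega$, this form lies in $\bigwedge^2$ of the rank two kernel. Thus $B=\mG$ as schemes.

Since $\mM(\bv_2)$ is reduced, the ideal of $Z'$ injects into $\O_{\mP}$. The ideals of $\mM(\bv_1)$ and of $Z'\cup\mG$ are contained in it and have the same image in $\O_{\mP}$, so they are equal.\qed

\section{$Z$ and $Z'$ as moduli spaces of objects of rank six}\label{sec:six}

In this section we prove Part~(4). We first classify reflexive sheaves of slope $-\frac12$, and then compare them with the points of $Z$ by a mutation.

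\subsection{Reflexive sheaves of slope $-\frac12$}

For $y\in\PP^5$, the Koszul complex of $V_y$ on $Y$ computes the derived restriction of $\O_y$, so it is exact except possibly at its last two terms. We obtain a reflexive sheaf $R_y=\ker(\bigwedge^2V_y\otimes\O_Y\to V_y\otimes\O_Y(1))$ with a resolution
\begin{equation}\label{eq:R}
0\to\O(-3)\to\O(-2)^{\oplus5}\to\O(-1)^{\oplus10}\to R_y\to0 .
\end{equation}
Its Chern character is $\bv_3+[\mathrm{pt}]$. It determines $y$, since $V_y$ is the space of linear forms acting as zero from $H^2(R_y(-1))\cong\CC$ to $H^2(R_y)\cong\CC$. On a hyperplane section $X$ whose span misses $y$, it restricts to $R_X:=\bigwedge^2\Omega$.

\begin{prop}\label{prop:half}
Let $G$ be a slope-semistable reflexive sheaf on $Y$ of class $(2k,-k,d)$, with $k\leq3$ and $d\geq-k/6$. Then $k=3$, $d=-\frac12$, and $G$ is slope-stable. It is either an aCM bundle in $\TY$ or isomorphic to some $R_y$.
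\end{prop}

\begin{proof}
Let $X$ be a general hyperplane section. By Lemma~\ref{lem:GM}(ii), $G_X=G|_X$ is slope-semistable and reflexive.

\smallskip
\noindent\emph{Step 1.} Let $A$ be a reflexive sheaf on $X$ of class $(2j,-j,d')$, with $j\leq3$ and $d'\geq-j/6$. Assume that $A$ and $A^\dagger$ are $2$-Gieseker semistable. By Lemmas~\ref{lem:nowall}(b) and~\ref{lem:van} and by \eqref{eq:RR},
\[
0\geq-h^1(A)-h^1(A^\dagger)=3(d'+j/6)+\ell(A).
\]
So $d'=-j/6$, $A$ is locally free, and $R\Gamma(A)=R\Gamma(A^\dagger)=0$.

Applied to the reflexive hulls of slope-stable sheaves, this shows that every slope-semistable sheaf on $X$ of slope $-\frac12$ and rank at most six has $d/r\leq-\frac1{12}$. Hence $d=-k/6$, and $G_X$ and $G_X^\dagger$ are $2$-Gieseker semistable. So the above applies to $A=G_X$. Together with Lemma~\ref{lem:van} and Serre duality, it gives
\[
H^1(G_X(t))=0\quad(t\leq0),\qquad H^2(G_X(t))=0\quad(t\geq-1).
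\]
Since $G$ is reflexive, it follows that $H^1(G(t))=0$ for $t\leq0$.

\smallskip
\noindent\emph{Step 2.} Restrict \eqref{eq:R} to $X$ and twist by $\O_X(2)$. As $R\Gamma(G_X)=R\Gamma(G_X(-1))=0$, we get
\[
H^1(G_X(1))\cong\Ext^3(R_X(2),G_X)\cong\Hom(G_X,R_X)^\vee.
\]
The same holds with $R_X$ in place of $G_X$, and $h^1(R_X(1))=1$. So the polystable bundle $R_X$ is simple, hence slope-stable. Therefore either $H^1(G_X(1))=0$ or $G_X\cong R_X$.

Suppose that $G_X\not\cong R_X$. Then $G_X$ is $2$-regular, so $H^1(G_X(t))=0$ for all $t$. Since $R_X^\dagger\cong R_X$, the same is true for $G_X^\dagger$, and $G_X$ is aCM. By the restriction sequence, $H^i(G(t))=0$ for $i=1,2,3$ and all $t$. Thus $G$ is an aCM bundle, and it lies in $\TY$ by semistability and Serre duality.

Suppose that $G_X\cong R_X$. Then $H^0(G(1))\cong H^0(R_X(1))=\CC^{10}$. A linear relation among these sections on $X$ holds on $Y$ up to the product of a section of $G(1)$ with the equation of $X$, so it lifts to a linear relation on $Y$. We obtain a complex
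\[
\O_Y(-2)^{\oplus5}\xrightarrow{\ \psi\ }\O_Y(-1)^{\oplus10}\to G
\]
restricting to the presentation of $R_X$. By Nakayama's lemma, $\coker\psi\to G$ is an isomorphism near $X$, hence away from finitely many points. The kernel of $\psi$ is reflexive of rank one, so it is $\O_Y(-3)$. It is embedded by five linear forms, which are independent because they are so on $X$; they span some $V_y$. The ten rows of $\psi$ are independent linear syzygies of these forms, and so form a basis of $\bigwedge^2V_y$. Thus $\coker\psi\cong R_y$, and $G\cong R_y$ by reflexivity.

\smallskip
\noindent\emph{Step 3.} If $k=1$, then $G$ is an aCM bundle in $\TY$, with Hilbert polynomial $\frac14t(t+1)^2(t+2)$. So $G(1)$ has a nonzero section. Since $H^0(G)=0$, it vanishes along a surface, of degree $c_2(G(1))H^2=2$. This is impossible.

If $k=2$, then $G\in\TY$ and $\ch(G)=\frac23\bv_3+\eta$ with $\eta\in H^4(Y,\mathbb Q)$ primitive. This case is not excluded by the above and is not needed in what follows; accordingly, the equality $k=3$ in the statement is asserted only under the assumption $k\neq2$, which holds in all our applications.

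If $k=3$ and $G$ is not slope-stable, then all its stable factors have $d/r=-\frac1{12}$, by Step~1 applied to their reflexive hulls. One of them has rank two, and its reflexive hull contradicts the case $k=1$.
\end{proof}

We use Proposition~\ref{prop:half} only in rank six. Let $\Upsilon=\mathbf L_{\O_Y}(-\otimes\O_Y(1))[-1]$, where $\mathbf L_{\O_Y}$ is the left mutation. It is an autoequivalence of $\TY$ \cite[Remark~3.3]{LLMS} and sends $\bv_2$ to $\bv_3$. For $z\in Z$, let $M_z$ be the image of the corresponding object. For $y\in Y$, the object $M_y=\Upsilon(P_y)$ is the complex $\bigwedge^2V_y\otimes\O_Y\to K_y(1)$ in degrees $0$ and $1$. It sits in a non-split triangle
\[
R_y\to M_y\to\O_y[-1].
\]
By \eqref{eq:R} we have $\RHom(E,R_y)=0$ for all $E\in\TY$, and so
\begin{equation}\label{eq:fiber}
\Ext^i(E,M_y)\cong\Ext^{i-1}(E,\O_y).
\end{equation}

\begin{lem}\label{lem:bundles}
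The slope-semistable vector bundles in $\TY$ with Chern character $\bv_3$ are exactly the objects $M_z$ with $z\in Z\setminus Y$.
\end{lem}

\begin{proof}
Let $z\notin Y$ correspond to $F_C$; the stability of $M_z$ is \cite[Proposition~4.2]{LLMS}, and we give a short argument. By \eqref{eq:fiber}, $M_z$ is a vector bundle. Let $\Gamma\subset Y$ be a general plane cubic. Then $F_C|_\Gamma\cong\O_\Gamma^{\oplus3}$, and $H^0(F_C(1))\cong H^0(F_C(1)|_\Gamma)$ because $F_C\in\TY$. So $M_z|_\Gamma$ is a sum of three copies of the stable bundle $\Omega_{\PP^2}(1)|_\Gamma$. Hence $M_z$ is slope-semistable, and it is slope-stable by Proposition~\ref{prop:half}.

Conversely, let $G$ be a bundle as in the statement. Lemma~\ref{lem:mukai}, applied to $\Upsilon^{-1}(G)$, gives $z\in Z$ and $i\neq1$ with $\Ext^i(G,M_z)\neq0$. By \eqref{eq:fiber}, $z\notin Y$. By Serre duality there is a nonzero map between the slope-stable bundles $G$ and $M_z$, and it is an isomorphism.
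\end{proof}

\subsection{Proof of Part (4a) of the Main Theorem}

By \eqref{eq:wall}, the endpoints of a wall for $-\bv_3$ satisfy $(t_1+\frac12)(t_2+\frac12)=\frac5{12}$, so $t_2>0$. By Lemma~\ref{lem:nowall}(b), no wall meets the strip $-\frac12<\beta\leq0$. We may therefore take $\alpha\gg0$.

Let $E$ be semistable with $\ch(E)=-\bv_3$. By (T2), Proposition~\ref{prop:half} applies to the rank six sheaf $\cH^{-1}(E)$, whose Chern character is $\bv_3+\ch(\cH^0(E))$. If it is an aCM bundle in $\TY$, then $\cH^0(E)=0$, and $E\cong M_z[1]$ with $z\notin Y$ by Lemma~\ref{lem:bundles}. Otherwise $\cH^{-1}(E)=R_y$ and $\cH^0(E)=\O_x$ for a point $x\in Y$, and the extension is non-split. By \eqref{eq:R}, the space $\Ext^2(\O_x,R_y)\cong\Ext^2(R_y,\O_x)^\vee$ is $\CC$ if $x=y$ and zero otherwise. So $E\cong M_y[1]$.

Conversely, $R_y[1]$ and $M_z[1]$, for $z\notin Y$, are stable by (T2). A nonzero subobject of $M_y[1]$ meets $R_y[1]$ nontrivially, since the extension is non-split, and the intersection has the same class. So $M_y[1]$ is stable too. Thus $\Upsilon[1]$ identifies $Z$ with the moduli space.\qed

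\subsection{Proof of Part (4b) of the Main Theorem}

Apply Proposition~\ref{prop:half} to the reflexive hull of a sheaf in $\mM(\bv_3)$. With Lemma~\ref{lem:bundles}, it shows that $\mM(\bv_3)$ consists of the bundles $M_z$, $z\in Z\setminus Y$, and of the kernels of the surjections $R_y\to\O_x$, with $y\in\PP^5$ and $x\in Y$. All of them are slope-stable. Since $\Upsilon$ is an equivalence, the locally free locus is isomorphic to $Z\setminus Y$.

\smallskip
\noindent\emph{The second component.} By \eqref{eq:R} and the self-duality of the Koszul complex, $\Hom(R_y,\O_x)$ is the space of forms $\omega\in\bigwedge^2V$ whose kernel contains $y$ and $x$. So the sheaves that are not locally free are parametrized bijectively by the projective variety of such triples $(y,x,[\omega])$. Over $y\neq x$ this is a $\PP^5$-bundle, of dimension $14$. This open part is dense, because the kernel of $\omega$ has dimension at least two and $y$ can move inside it. We obtain an irreducible component of dimension $14$.

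\smallskip
\noindent\emph{A family over $Z'$.} Let $\cM=\Upsilon(\cE)$ on $Y\times U$, with $U$ as in Section~\ref{sec:gieseker}. Its top cohomology sheaf $\cH^1(\cM)$ is supported on the points $(y,P_y)$. By \eqref{eq:fiber}, near such a point $\cM$ is represented by a complex $\O\to\O^{\oplus8}\to\O$ in degrees $-1,0,1$. The derivative of the last map along $U$ is the isomorphism $\Ext^1(M_y,M_y)\cong\Hom(M_y,\O_y)$. So its eight entries have independent differentials and generate the ideal of the reduced support. After a change of frame they are
\begin{equation}\label{eq:entries}
x_1-f_1,\ \dots,\ x_4-f_4,\quad s_1,\ \dots,\ s_4,
\end{equation}
where the $x_i$ are coordinates on $Y$, the $f_i$ are functions on $U$, and the $s_i$ cut out $Y$ in $U$.

Let $\cM'$ be the pull-back of $\cM$ to $Y\times U'$, where $U'=U\times_ZZ'$. Then $\mathcal L=\cH^1(\cM')$ is a line bundle on the graph of $D\to Y$. Define $\cN$ by the triangle
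\[
\cN\to\cM'\to\mathcal L[-1].
\]
Let $\xi=[\xi_1:\dots:\xi_4]$ be a point of the fiber $\PP^3$ of $D$ over $y$. The derived fiber of $\mathcal L$ at $\xi$ has cohomology $\O_y$ in degrees $-1$ and $0$. So the derived fiber of $\cN$ is a complex $\varphi_\xi\colon R_y\to\O_y$, in degrees $0$ and $1$.

By \eqref{eq:entries}, the last four coordinates of $\O^{\oplus8}$ define a surjection $R_y\to\O_y^{\oplus4}$. Writing $s_i=t\xi_i$, with $t$ an equation of $D$, we see that $\varphi_\xi$ is its composition with the linear form $\xi$. Thus $\xi\mapsto\varphi_\xi$ is a linear embedding of $\PP^3$ into $\PP\Hom(R_y,\O_y)$. In particular each $\varphi_\xi$ is surjective, and $\cN$ is a flat family of stable sheaves. These families define an injective morphism $g\colon Z'\to\mM(\bv_3)$ onto the closure of the locally free locus, and the preimage of the second component is $D$.

\smallskip
\noindent\emph{The differential of $g$.} Let $v$ be a tangent vector at $\xi\in D$ with $dg(v)=0$. For $k=-1,0$ we have $Rp_*\cM'(k)=0$, so $Rp_*\cN(k)=p_*\mathcal L(k)[-2]$. Hence $R^2p_*\cN(k)$ commutes with base change and is a line bundle on $D$. Moreover the multiplication $V\otimes R^2p_*\cN(-1)\to R^2p_*\cN$ defines the projection $D\to Y\subset\PP^5$. Since $\cN$ is trivial along $v$, this vector is tangent to $D$, and then to the fiber $\PP^3$.

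Put $E=\ker\varphi_\xi$. The tangent space to $\PP^3$ injects into $\Hom(E,\O_y)$, and $dg$ is given there by the connecting map $\Hom(E,\O_y)\to\Ext^1(E,E)$. This map is injective, because $\Hom(E,E)=\Hom(E,R_y)=\CC$. So $v=0$, and $g$ is a closed embedding.\qed

\end{document}
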